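\documentclass[english,final]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,array,cite}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\qmax}{q_{\mathrm{max}}}
\newcommand{\pe}{P_{\mathrm{e}}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\slack}{\big(1-\delta-o(1)\big)}
\newcommand{\ensemble}[2]{\medskip\noindent\fbox{\parbox{0.95\columnwidth}{\textbf{#1}\begin{itemize}#2\end{itemize}}}\medskip}

\begin{document}

\title{A One-Edge Proof of the Lower Bounds for \\ Approximate Ising Model Selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short and self-contained proof of the lower bounds of Scarlett and Cevher on the number of samples needed to learn the graph of an Ising model up to a given edit distance. The original proof compares each graph of an ensemble with a common reference graph, which calls for a separate divergence estimate for each ensemble and for imported results on correlations in cliques. We instead compare graphs that differ in one edge. This gives a single rule: If many edges can be switched on and off freely, and the endpoints of each disagree with probability at most $\epsilon$, then order $1/(\epsilon\lambda\tanh\lambda)$ samples are needed, where $\lambda$ is the edge weight.

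This rule and a count of matchings give the bounds for all three graph classes, with equal or better constants. For dense graphs, the trivial choice $\epsilon=\frac12$ already removes the polynomial gap that the original analysis left between the bounds for approximate and exact recovery.
\end{abstract}

\section{Introduction}

In graphical model selection, one observes independent samples of a Markov random field and tries to infer its graph. For Ising models, finding every edge can take exponentially many samples \cite{San12,Sha14}. Scarlett and Cevher \cite{Sca16} showed that this remains so when a constant fraction of the edges may be wrong. Their main result is a set of five theorems covering three graph classes.

Our purpose is to prove these theorems more simply. Approximate recovery forces one to consider graphs that are far apart in edit distance, but it does not force one to compare their distributions. When the edges are chosen independently, the information in a sample can be bounded one edge at a time.

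\subsection{Problem Statement}

We identify a graph $G$ on the nodes $\{1,\dotsc,p\}$ with its edge set. For $\lambda>0$, the ferromagnetic Ising model on $G$ is the distribution on $\{-1,1\}^p$ given by
\begin{equation}
P_G(x)\propto\exp\Big(\lambda\sum_{ij\in G}x_ix_j\Big)\propto\prod_{ij\in G}(1+tx_ix_j), \label{eq:ising}
\end{equation}
where $t:=\tanh\lambda$ and each edge is counted once. A decoder maps $n$ independent samples from $P_G$ to an arbitrary graph $\hat G$.

\textbf{Recovery Criterion:} For a class $\Gc$ and a distortion level $\qmax$, set
\begin{equation}
\pe(\qmax):=\max_{G\in\Gc}\PP\big[|G\Delta\hat G|>\qmax\big].
\end{equation}
We call a condition on $n$ \emph{necessary} if it holds whenever some decoder has $\pe(\qmax)\le\delta$.

\textbf{Graph Classes:} The classes are those of \cite{Sca16}:
\begin{itemize}
\item $\Gc_k$ requires at most $k$ edges.
\item $\Gc_{k,d}$ also requires all degrees to be at most $d$.
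\item $\Gc_{k,d,\eta,\gamma}$, for positive integers $\eta$ and $\gamma$, also requires \emph{$(\eta,\gamma)$-separation} \cite{Ana12}: Given two non-adjacent nodes, one can delete at most $\eta$ other nodes so that every remaining path between the two is longer than $\gamma$.
\end{itemize}

\textbf{Notation:} Logarithms are natural, $H_2$ is the binary entropy function, and
\begin{equation}
\tau:=\lambda\tanh\lambda\le\lambda,\qquad C(\theta):=\log2-H_2(\theta).
\end{equation}
We write $X$ for a single sample, and $\PP_G$ and $\EE_G$ for probability and expectation under $P_G$. In the theorems, $p\to\infty$ with $\delta\in(0,1)$ and $\theta$ fixed. All other parameters, including $\lambda$, may depend on $p$.

\subsection{Related Work}

Lower bounds for exact recovery that capture the dependence on $\lambda$ are due to Santhanam and Wainwright \cite{San12} and Shanmugam \emph{et al.}~\cite{Sha14}. The proof in \cite{Sca16} takes a formula and an estimate for clique correlations from the former, and path and divergence estimates from the latter. It also uses the monotonicity of correlations under adding edges.

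The closest later work that we know of is by Gangrade, Nazer and Saligrama \cite{Gan20}. They bound $\chi^2$-divergences between a clique and complete multipartite subgraphs of it, and obtain larger exponents for degree-bounded graphs than those of \cite{Sca16} or of this paper. Their main statements concern smaller distortion levels, a fixed error probability and unspecified constants, and do not treat sparse separators. The base graph of our Ensemble 2b is the two-part case of their multipartite graph.

Our tools are classical. Lemma \ref{lem:fano} is the distance-based Fano inequality \cite{Duc13}; see also \cite[Thm.~2]{Sca19}. Comparing neighboring points of a hypercube is the idea of Assouad \cite{Ass83}. We use it through inequality \eqref{eq:erasure}, whose right-hand side is the erasure mutual information of \cite{Ver08}, applied to learning algorithms in \cite{Rag16}. Lemma \ref{lem:edge} consists of the first inequality of Griffiths \cite{Gri67} and a refinement of \cite[Lemma 4]{Sha14}. Lemma \ref{lem:cuts} is a Peierls-type argument \cite{Pei36}, and Lemma \ref{lem:paths} is an easy case of the path estimate of \cite[Lemma 3]{Sha14}, in the form used in \cite{Sca16}. Ensemble 1 is taken from \cite{Sca16}, and our other ensembles are adapted from those given there.

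\subsection{Contributions}

We prove Theorems 1--5 of \cite{Sca16}, assuming only the Chernoff bound and textbook properties of entropy and mutual information \cite{Cov06}. Table \ref{tbl} shows what replaces each part of the original argument. In addition, we note the following:
\begin{enumerate}
\item For $\lambda=O(1/\sqrt k)$ and $\lambda=O(1/d)$ respectively, the bounds of \cite{Sca16} weaken to $\Omega(p^2/\sqrt k)$ and $\Omega(d^3p^2/k^2)$ for dense graphs, and it is asked there whether this loss is real. We obtain $\Omega(k)$ and $\Omega(d^2)$ throughout, which is within a factor $\log p$ of the exact recovery bounds.
\item Theorem 5 of \cite{Sca16} relies on a growth condition that appears in its proof but not in its statement. We state a condition that is implied by it, and show in Remark \ref{rem:growth} that some such condition is unavoidable.
\end{enumerate}

\begin{table}
\centering
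\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|>{\raggedright\arraybackslash}p{1.7cm}|>{\raggedright\arraybackslash}p{3.3cm}|>{\raggedright\arraybackslash}p{2.4cm}|}
\hline
Step & In \cite{Sca16} & In this paper \\ \hline\hline
Information bound & A divergence lemma for each of Ensembles 2--4 & One bound (Lemma \ref{lem:free}) \\ \hline
Dense graphs, small $\lambda$ & Exact clique correlations \cite{San12}, monotonicity & $\epsilon=\frac12$ \\ \hline
Exponential in $\lambda\sqrt k$ or $\lambda d$ & Clique estimate \cite{San12}, monotonicity, joining two cliques & One sum over cuts (Lemma \ref{lem:cuts}) \\ \hline
Sparse separators & General path estimate \cite{Sha14}, monotonicity & Summing out path interiors (Lemma \ref{lem:paths}) \\ \hline
\end{tabular}
\medskip
\caption{Ingredients of the two proofs.}\label{tbl}
\end{table}

\section{Main Results}

We state one theorem for each class, and check after each that it contains the corresponding results of \cite{Sca16}. The general tools are proved in Section \ref{sec:aux}, the ensembles are analyzed in Section \ref{sec:ens}, and their parameters are chosen in Section \ref{sec:app}.

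\subsection{Edge Bounded Class $\Gc_k$}

\begin{thm}\label{thm:k}
\emph{(Class $\Gc_k$)} Let $k\to\infty$ with $k\le p^2/2$, and let $\qmax=\lfloor\theta k\rfloor$ with $\theta\in(0,\frac14)$. A necessary condition is
\begin{equation}
n\ge\max\bigg\{\frac{e^{\lambda(\sqrt{k/2}-1)}C(2\theta)}{\tau\sqrt{2k}},\frac{2C(\theta)}{\tau}\bigg\}\slack. \label{eq:k}
\end{equation}
If $k\le p/4$, then another is
\begin{equation}
n\ge\frac{2(1-\theta)\log p}{\tau}\slack. \label{eq:log}
\end{equation}
\end{thm}

Theorems 1 and 2 of \cite{Sca16} concern $k\le p/4$ and $k=\lfloor cp^{1+\nu}\rfloor$ with $0\le\nu<1$. Apart from \eqref{eq:log}, the terms that multiply $1-\delta-o(1)$ in them are
\begin{equation}
\frac{e^{\lambda(\sqrt{k/2}-2)/2}C(2\theta)}{6\lambda k}\quad\text{and}\quad\frac{C(\theta)}{\lambda\frac{e^{2\lambda}z-1}{e^{2\lambda}z+1}}, \label{eq:old}
\end{equation}
with $z=\cosh(4\lambda cp^\nu)$. Each is at most its counterpart in \eqref{eq:k}, because $\tau\le\lambda$ and $\frac{e^{2\lambda}z-1}{e^{2\lambda}z+1}\ge\tanh\lambda$ for all $z\ge1$.

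\subsection{Degree Bounded Class $\Gc_{k,d}$}

\begin{thm}\label{thm:d}
\emph{(Class $\Gc_{k,d}$)} Let $d>2$, $k=\omega(d^2)$ and $k\le\frac12p(d-1)$, and let $\qmax=\lfloor\theta k\rfloor$ with $\theta\in(0,\frac{d-2}{4d})$. A necessary condition is
\begin{equation}
n\ge\max\bigg\{\frac{e^{\lambda d/2}\,C\big(\frac{2\theta d}{d-2}\big)}{\tau(d+1)},\frac{2C(\theta)}{\tau}\bigg\}\slack. \label{eq:d}
\end{equation}
If $k\le p/4$, then \eqref{eq:log} is necessary as well.
\end{thm}

Theorems 3 and 4 of \cite{Sca16} concern $k\le p/4$ and $k\le\frac12p(d'-1)$ with $d'\le d$, both of which are covered. Apart from \eqref{eq:log}, their terms are $e^{\lambda(d-2)/4}C(\frac{2\theta d}{d-2})/(3\lambda d^2)$ and the second term of \eqref{eq:old} with $z=\cosh(2\lambda d')$. These are again at most their counterparts in \eqref{eq:d}.

\subsection{Sparse Separator Class $\Gc_{k,d,\eta,\gamma}$}

\begin{thm}\label{thm:s}
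\emph{(Class $\Gc_{k,d,\eta,\gamma}$)} Let $1\le k\le p/4$, let $m\ge0$ be an integer with $\eta+m\le d/2$, and let $c\in(\frac1\eta,1]$ and $\theta\in(0,\frac12)$. Set $a=c\eta$, $L=2\eta+m(\gamma+1)$ and $\qmax=\big\lfloor\theta\frac{(a-1)^2k}{2aL}\big\rfloor$. A necessary condition is
\begin{equation}
n\ge\frac{2(k-\qmax)\log p}{k\tau}\slack. \label{eq:match}
\end{equation}
If $\rho:=k/(L-\frac32a)$ satisfies
\begin{equation}
\rho\ge a\quad\text{and}\quad\rho\to\infty, \label{eq:growth}
\end{equation}
then another is
\begin{multline}
n\ge\frac{1+(\cosh2\lambda)^{\eta-a-1}\big(\frac{1+t^{\gamma+1}}{1-t^{\gamma+1}}\big)^m}{\tau a}\,C(\theta)\\ \times\slack. \label{eq:s}
\end{multline}
\end{thm}

Theorem 5 of \cite{Sca16} consists of \eqref{eq:match} and \eqref{eq:s}, with the larger denominator $2\lambda a$ in the latter.

\begin{rem}\label{rem:growth}
Condition \eqref{eq:growth} loses nothing relative to \cite{Sca16}. The bound there is derived for $\alpha=\lfloor\rho/a\rfloor$ building blocks, under the proviso $\alpha\binom{\lfloor a\rfloor}{2}\to\infty$ \cite[Secs.~IV-D and V-C]{Sca16}. This forces $\alpha\ge1$, so that $\rho\ge a$, and then $\rho^2\ge\alpha a^2\to\infty$.

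With no condition at all, the exponential bound would be false in either form. Take $k=\lambda=\gamma=c=1$, $\eta=2$, $d=p-1$ and $m=\lfloor d/2\rfloor-2$. The bound is then exponential in $p$, whereas thresholding the empirical correlations of $O(\log p)$ samples identifies any graph with at most one edge.
\end{rem}

\section{Auxiliary Results}\label{sec:aux}

We will twice use the standard bound
\begin{equation}
I(U;X)\le\EE\big[D(P_{X|U}\|Q)\big], \label{eq:ref}
\end{equation}
which holds for every distribution $Q$ because the two sides differ by $D(P_X\|Q)$.

\subsection{Fano's Inequality}

\begin{lem}\label{lem:fano}
Let $G$ be a random graph in $\Gc$ such that $\PP[|G\Delta G'|\le\qmax]\le\beta\le1$ for every fixed graph $G'$. Then it is necessary that
\begin{equation}
nI(G;X)\ge(1-\delta)\log\frac1\beta-\log2.
\end{equation}
\end{lem}
\begin{proof}
The event $|G\Delta\hat G|\le\qmax$ has probability $\pi\ge1-\delta$ under the joint law of $(G,\hat G)$, and probability at most $\beta$ under the product of the marginals. Data processing gives $I(G;\hat G)\ge\pi\log\frac1\beta-H_2(\pi)$. Since the samples are independent given $G$, we also have $I(G;\hat G)\le nI(G;X)$.
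\end{proof}

\subsection{The Effect of One Edge}

\begin{lem}\label{lem:edge}
For any graph $G$ and nodes $i\ne j$, the correlation $\mu:=\EE_G[X_iX_j]$ is non-negative. If $ij\notin G$, then
\begin{equation}
D(P_{G\cup\{ij\}}\|P_G)\le\frac\tau2(1-\mu^2)\le2\tau\,\PP_G[X_i\ne X_j]. \label{eq:edge}
\end{equation}
\end{lem}
\begin{proof}
Multiply the product in \eqref{eq:ising} by $x_ix_j$ and expand. All coefficients are non-negative, and each monomial sums to $0$ or $2^p$ over $x$. Hence $\mu=\tanh h$ for some $h\ge0$.

Let $\psi(u):=\log\EE_G[e^{uX_iX_j}]=\log(\cosh u+\mu\sinh u)$. Adding the edge tilts $P_G$ by $e^{\lambda x_ix_j}$, so the divergence equals $\lambda\psi'(\lambda)-\psi(\lambda)$. The derivative $\psi'(u)=\tanh(h+u)$ is concave for $u\ge0$, and integrating it gives $\psi(\lambda)\ge\frac\lambda2(\psi'(0)+\psi'(\lambda))$. The divergence is therefore at most
\begin{equation*}
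\frac\lambda2\big(\psi'(\lambda)-\psi'(0)\big)=\frac\lambda2\Big(\frac{\mu+t}{1+\mu t}-\mu\Big)\le\frac{\lambda t}2(1-\mu^2).
\end{equation*}
Finally, $1-\mu^2=4\,\PP_G[X_i=X_j]\,\PP_G[X_i\ne X_j]$.
\end{proof}

\subsection{From One Edge to Many}

Given a base graph $G_0$ and a set $F$ of \emph{free} pairs disjoint from it, we consider the ensemble of all graphs $G$ with $G_0\subseteq G\subseteq G_0\cup F$. The next lemma is the main step of the proof.

\begin{lem}\label{lem:free}
Suppose that every graph $G$ of this ensemble lies in $\Gc$ and satisfies $\PP_G[X_i\ne X_j]\le\epsilon$ for all $ij\in F$. If $|F|\to\infty$ and $\qmax\le(\theta'+o(1))|F|$, where $\theta'\in(0,\frac12)$ is bounded away from $\frac12$, then it is necessary that
\begin{equation}
n\ge\frac{C(\theta')}{\tau\epsilon}\slack. \label{eq:free}
\end{equation}
\end{lem}
\begin{proof}
Include each $e\in F$ according to an independent fair bit $B_e$. Order $F$, and write $B_{<e}$ for the bits before $B_e$ and $B_{-e}$ for all bits other than $B_e$. Since conditioning reduces entropy,
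\begin{align}
I(G;X)&=\sum_{e\in F}\big(\log2-H(B_e|X,B_{<e})\big)\nonumber\\
&\le\sum_{e\in F}\big(\log2-H(B_e|X,B_{-e})\big)\nonumber\\
&=\sum_{e\in F}I(B_e;X|B_{-e}). \label{eq:erasure}
\end{align}
Given $B_{-e}$, the graph is equally likely to be $G^-$ or $G^-\cup\{e\}$, for some $G^-$ in the ensemble. By \eqref{eq:ref} with $Q=P_{G^-}$ and by \eqref{eq:edge}, each summand is at most $\frac12\cdot2\tau\epsilon$. Thus $I(G;X)\le|F|\tau\epsilon$.

For any fixed $G'$, the number of pairs in $F$ on which $G$ and $G'$ differ is $\mathrm{Binomial}(|F|,\frac12)$. By the Chernoff bound, Lemma \ref{lem:fano} applies with $\log\frac1\beta=|F|(C(\theta')-o(1))$, and \eqref{eq:free} follows.
\end{proof}

\section{Graph Ensembles}\label{sec:ens}

The first ensemble supplies the terms containing $\log p$. For the others, Lemma \ref{lem:free} leaves only $|F|$ and $\epsilon$ to be found.

\subsection{Ensemble 1: A Random Matching}

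\ensemble{Ensemble1($k$), for $k\le p/4$:}{
\item Draw $k$ edges in turn, each uniformly among the pairs of nodes not yet used.}

For $\qmax\le k/2$, this ensemble has the following properties:
\begin{itemize}
\item The distribution $P_G$ is a product over the components of $G$. Lemma \ref{lem:edge} gives $D(P_G\|P_\emptyset)\le k\tau/2$, and so $I(G;X)\le k\tau/2$ by \eqref{eq:ref}.
\item If $|G\Delta G'|\le\qmax$, then $|G'|\le2k$ and at least $k-\qmax$ of the draws land in $G'$. Each draw is uniform over at least $p^2/8$ pairs, so given the past it lands in a fixed such $G'$ with probability at most $16k/p^2\le4/p$. A union bound over sets of draws gives
\begin{equation*}
\PP\big[|G\Delta G'|\le\qmax\big]\le2^k\Big(\frac4p\Big)^{k-\qmax}\le\Big(\frac{16}p\Big)^{k-\qmax}.
\end{equation*}
\end{itemize}
By Lemma \ref{lem:fano}, condition \eqref{eq:match} is necessary for every class that contains all matchings with $k$ edges.

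\begin{rem}
The factor $\frac12$ in \eqref{eq:edge} matters here. The count in \cite[Sec.~IV-A]{Sca16} treats the edges of a matching as ordered, and dividing it by $k!$ would halve the resulting bound when $k=\Theta(p)$. The sharper divergence estimate restores the stated constant.
\end{rem}

\subsection{Ensemble 2: Disjoint Blocks}

\ensemble{Ensemble2($s,\alpha$):}{
\item Fix $\alpha$ disjoint blocks of $2s$ nodes each.
\item In version (a), $G_0$ is empty. In version (b), $G_0$ places the complete bipartite graph $K_{s,s}$ on each block.
\item All other pairs within a block are free.}

Let $M:=\alpha s(2s-1)$ be the number of pairs within blocks. Then:
\begin{itemize}
\item Every graph has at most $M$ edges and degrees at most $2s-1$.
\item In version (a), $|F|=M$, and we may take $\epsilon=\frac12$ because correlations are non-negative.
\item In version (b), $|F|=\frac{s-1}{2s-1}M$. The blocks are independent under $P_G$, so we may take $\epsilon=2se^{-\lambda s}$ by the next lemma.
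\end{itemize}

\begin{lem}\label{lem:cuts}
If a graph $G$ on $2s$ nodes contains $K_{s,s}$, then all of its spins agree with probability at least $1-2se^{-\lambda s}$.
\end{lem}
\begin{proof}
Every configuration arises from a constant one by flipping a set $S$ with $|S|\le s$. This multiplies the probability by $e^{-2\lambda|\partial S|}$, where $\partial S$ is the set of edges leaving $S$. If $S$ has $s_1$ and $s_2$ nodes on the two sides of $K_{s,s}$, then
\begin{equation*}
|\partial S|\ge s|S|-2s_1s_2\ge s|S|-\tfrac12|S|^2\ge\tfrac12s|S|.
\end{equation*}
Summing over $S$, we obtain
\begin{equation*}
\frac1{\PP_G[\text{all agree}]}\le\sum_Se^{-\lambda s|S|}\le(1+e^{-\lambda s})^{2s}.
\end{equation*}
The claim follows from $(1+y)^{-2s}\ge1-2sy$ for $y\ge0$.
\end{proof}

\subsection{Ensemble 3: A Ring of Paths}

\ensemble{Ensemble3($r,w,b,m$), for $r\ge3$ and $w\ge1$:}{
\item Arrange $r$ nodes, called hubs, in a circle.
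\item In $G_0$, join each two consecutive hubs by $b$ short paths of length $2$ and $m$ long paths of length $\gamma+1$, each with its own new interior nodes.
\item The pairs of hubs at circular distance at most $w$ are free.}

This ensemble has the following properties:
\begin{itemize}
\item The number of edges and the number of nodes used are both at most $r(w+2b+m(\gamma+1))$. The degrees are at most $2(w+b+m)$.
\item Every graph is $(\eta,\gamma)$-separated if $\eta\ge2w+b$. Indeed, let $u$ and $v$ be non-adjacent. If one of them is not a hub, delete its at most two neighbors. Otherwise, delete the hubs other than $u$ and $v$ within circular distance $w$ of $u$, and the midpoints of any short paths between $u$ and $v$. On a surviving path from $u$ to $v$, the first hub after $u$ must be $v$, so the path is a long one.
\item There are $|F|=\frac r2\min\{2w,r-1\}$ free pairs.
\item If the hubs of a free pair disagree, then so does one of the at most $w$ consecutive pairs on the shorter arc between them. Hence we may take $\epsilon=w/(1+W)$, with $W$ as in the next lemma.
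\end{itemize}

\begin{lem}\label{lem:paths}
In every graph of Ensemble 3, consecutive hubs $i$ and $j$ disagree with probability at most $1/(1+W)$, where
\begin{equation*}
W:=(\cosh2\lambda)^b\Big(\frac{1+t^{\gamma+1}}{1-t^{\gamma+1}}\Big)^m.
\end{equation*}
\end{lem}
\begin{proof}
Consider one of the $b+m$ paths joining $i$ and $j$, of length $\ell$. Its interior nodes have no other edges, and summing over their spins in \eqref{eq:ising} turns its $\ell$ factors into $2^{\ell-1}(1+t^\ell x_ix_j)$. Since $\frac{1+t^2}{1-t^2}=\cosh2\lambda$, the odds of $X_i=X_j$ are $W$ times the odds in the graph without these paths. The latter odds are at least one by Lemma \ref{lem:edge}.
\end{proof}

\section{Applications to the Graph Classes}\label{sec:app}

When $k\le p/4$, all three classes contain every matching with $k$ edges, and in all three theorems $\qmax\le k/4$. Ensemble 1 therefore gives \eqref{eq:match}, and hence \eqref{eq:log} when $\qmax=\lfloor\theta k\rfloor$. Each remaining bound is an instance of Lemma \ref{lem:free}.

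\subsection{Proof of Theorem \ref{thm:k}: Edge Bounded Class}

Use Ensemble 2 with $\alpha=1$ and $s=\lfloor\sqrt{k/2}\rfloor$. It occupies $2s\le\sqrt{2k}\le p$ nodes, and $k(1-o(1))\le M\le k$.
\begin{itemize}
\item Version (a) with $\theta'=\theta$ gives the second term of \eqref{eq:k}.
\item Version (b) has $|F|=\frac k2(1-o(1))$ and $\epsilon\le\sqrt{2k}\,e^{-\lambda(\sqrt{k/2}-1)}$. Taking $\theta'=2\theta$ gives the first term.
\end{itemize}

\subsection{Proof of Theorem \ref{thm:d}: Degree Bounded Class}

Use Ensemble 2 with $s=\lceil d/2\rceil$ and $\alpha=\big\lfloor\frac k{s(2s-1)}\big\rfloor$. Since $d-1\le2s-1\le d$, the degrees are at most $d$ and the number of nodes used is $2s\alpha\le\frac{2k}{d-1}\le p$. Since $k=\omega(d^2)$, we again have $k(1-o(1))\le M\le k$.
\begin{itemize}
\item Version (a) with $\theta'=\theta$ gives the second term of \eqref{eq:d}.
\item Version (b) has $|F|\ge\frac{d-2}{2d}M$ and $\epsilon\le(d+1)e^{-\lambda d/2}$. Taking $\theta'=\frac{2\theta d}{d-2}$ gives the first term. This $\theta'$ is bounded away from $\frac12$ even if $d$ varies with $p$, since it is largest at the smallest value of the integer $d$.
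\end{itemize}

\subsection{Proof of Theorem \ref{thm:s}: Sparse Separator Class}

Use Ensemble 3 with the given $m$ and with
\begin{equation*}
r=\lfloor\rho\rfloor,\qquad w=\big\lfloor\lceil a\rceil/2\big\rfloor,\qquad b=\eta-\lceil a\rceil.
\end{equation*}
Since $1<a\le\eta$, we have $b\ge0$, $1\le w\le a$ and $a-1\le2w\le\lceil a\rceil$.
\begin{itemize}
\item The graphs lie in $\Gc_{k,d,\eta,\gamma}$. Separation holds because $2w+b\le\eta$, and the degrees are at most $2(\eta+m)\le d$. Moreover, $w+2b\le2\eta-\frac32a$, so the numbers of edges and of nodes used are at most $r(L-\frac32a)\le k\le p$.
\item By \eqref{eq:growth}, we have $|F|\ge r\to\infty$ and $r-1\ge(1-o(1))\rho\ge(1-o(1))a$. Using also $\rho\ge k/L$, we get
\begin{equation*}
|F|\ge(1-o(1))\frac{(a-1)k}{2L}\ge(1-o(1))\frac{\qmax}{\theta}.
\end{equation*}
\end{itemize}
Lemma \ref{lem:free} thus applies with $\theta'=\theta$ and $\epsilon=a/(1+W)$. As $b\ge\eta-a-1$, this gives \eqref{eq:s}.

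\section{Conclusion}

We have derived the approximate recovery bounds of \cite{Sca16} from Fano's inequality and a divergence estimate for a single edge. Once the information in a sample is split among independent edges, all that is needed from the model is the probability that two spins disagree, and one can choose base graphs for which this is bounded in a few lines. Lemma \ref{lem:free} makes no assumption on the base graph, so it can be applied to other graph classes. It does not produce a factor $\log p$, since it uses only one bit of entropy per free edge, and we have not pursued that factor for dense graphs.

\end{document}
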